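\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}
\def\Lbb{\mathbb L}
\def\CC{\mathbb C}
\def\Aff{\mathbb A}
\def\Gm{\mathbb G_m}
\def\Mm{\mathscr M^{\hat\mu}}
\newcommand{\vol}[1]{\langle #1\rangle}

\begin{document}
\title[Euler reflexion formulas without separation of variables]
{\bf Motivic Euler reflexion formulas without separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

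\begin{abstract}
The motivic Euler reflexion formula of L\^e and Nguyen concerns two functions in separate variables. We extend their $\boxast$-product to arbitrary functions $f$ and $g$ on one smooth variety and determine when the formula persists. Over $\CC$, it holds in the Hodge realization if and only if the pencil $f+ug$ satisfies Thom's condition at $u=1$. For an isolated singularity this amounts to the constancy of the Milnor number.

In the Grothendieck ring itself, the formula holds under a Jacobian condition which includes the separated case, for all but finitely many members of any pencil, and always after adding one variable. We also treat any number of functions, and we show that the $\boxast$-product of integrable series is not associative.
\end{abstract}

\maketitle

\section{Introduction}
Euler's relation $\zeta(s_1)\zeta(s_2)=\zeta(s_1,s_2)+\zeta(s_2,s_1)+\zeta(s_1+s_2)$ has a counterpart for the motivic zeta functions of Denef and Loeser. Let $f$ and $g$ be regular functions on smooth varieties $X$ and $Y$, with zero loci $X_0$ and $Y_0$. L\^e and Nguyen \cite[Theorem 4.1]{LN} define a product $\boxast$ and double zeta functions, and prove that
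$$\zeta_f(T)\boxast\zeta_g(U)=\zeta_{f,g}(T,U)+\zeta_{g,f}(U,T)+\zeta_{f(x)+g(y)}(TU)$$
over $X_0\times Y_0$, in the monodromic Grothendieck ring with all $1-\Lbb^n$ inverted. The purpose of this article is to replace the separation of variables by a necessary and sufficient condition.

Convolution formulas for the zeta function of $f(x)+g(y)$ go back to Denef-Loeser \cite{DL1,DL2} and Looijenga \cite{Lo}. Later extensions, such as the composition with a nondegenerate polynomial in \cite{GLM2} and the suspension formulas in \cite{AGGL}, keep the variables separate. For two functions on the same variety, the closest result is that of Guibert-Loeser-Merle \cite{GLM1}, who compute the motivic nearby cycles of $f+g^N$ for $N$ large.

The $\boxast$-product only involves the orders and the leading coefficients of $f$ and $g$ along arcs. It therefore extends to any two functions on a smooth variety $W$ (Definition \ref{product}), and one can ask whether
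\begin{equation}\label{E}
\zeta_f(T)\boxast_W\zeta_g(U)=\zeta_{f,g}(T,U)+\zeta_{g,f}(U,T)+\zeta_{f+g}(TU)
\end{equation}
holds over $V=\{f+g=0\}$. Our main result is Theorem \ref{main}. Over $\CC$, it says that \emph{the formula \eqref{E} holds in the Hodge realization if and only if every $x\in V$ satisfies Thom's condition}
\begin{equation}\label{T}
|g(z)|\leq C\,|df_z+u\,dg_z|\quad\text{for some $C$ and all $(z,u)$ near $(x,1)$.}
\end{equation}
There is no restriction on the dimension or on the critical loci. If $f$ and $g$ are singular at $x$ and $f+g$ has an isolated singularity there, the formula at $x$ is thus equivalent to the constancy of the Milnor number of $f+ug$ near $u=1$ (Corollary \ref{mu}).

The theorem also contains three statements in the Grothendieck ring, with only $\Lbb$ inverted. The formula is always true if $f+g$ is replaced by the function $f+ug$ on $W\times\Aff^1$. It is true as it stands for $(f,cg)$, for all but finitely many constants $c$. Finally, it is true over $\{f=g=0\}$ if the Jacobian ideals satisfy $\Jac(f+g)=\Jac(f)+\Jac(g)$, which includes the theorem of \cite{LN}. We do not know whether \eqref{T} alone implies \eqref{E} in the Grothendieck ring.

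The main step is Theorem \ref{restriction}, which decides when the Hodge zeta function commutes with restriction to a smooth hypersurface. For Milnor fibers this is classical work of L\^e D\~ung Tr\'ang \cite{Le}, extended by Massey \cite{Ma}; see \cite{LT} for motivic nearby cycles of nondegenerate polynomials. For zeta functions the difficulty is that Thom's inequality does not pass to jets. It does pass to loops, and we use an approximation of the loop space in the manner of Conley-Zehnder \cite{CZ}. This approach was suggested by the relations between contact loci and Floer theory in \cite{Mc,BBLN,FP}, but no Floer theory is needed.

More generally, we consider $r$ functions. We show that $\boxast$ is not associative on integrable series, which answers the question in \cite[Remark 5.15]{LN}, and that the multivariate formula \cite[Theorem 5.12]{LN} cannot hold as stated (Proposition \ref{nonassoc}). We then define an $r$-fold product directly and prove reflexion formulas for it (Theorem \ref{general}).

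\section{Preliminaries}
\subsection{Grothendieck rings and the Hodge realization}
Let $k$ be a field of characteristic zero. For a $k$-variety $S$, let $\Mm_S$ be the Grothendieck ring of $S$-varieties with good $\hat\mu$-action, with the class $\Lbb$ of the affine line inverted \cite[Section 2.1]{LN}. Recall that a factor $\Aff^m$ on which the action is affine contributes $\Lbb^m$. Identities can be checked on an open cover of $S$. We write $z\mapsto z'$ for the augmentation $[Z]\mapsto[Z/\hat\mu]$ of \cite[Section 5]{Lo}.

\begin{lemma}\label{trivial}
Let $\Gm$ act over $S$ on a variety which is affine over $S$, and let $Z$ be an invariant locally closed subset. The class of $Z$ with the induced $\mu_n$-action equals its class with the trivial action.
\end{lemma}

\begin{proof}
By Noetherian induction it suffices to treat a nonempty invariant open subset $\Spec A$, with $A$ a graded domain. After inverting homogeneous elements, either $A=A_0$, or $A=A_0[a^{\pm1}]$ with $a$ homogeneous. In the second case both classes are $(\Lbb-1)[\Spec A_0]$.
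\end{proof}

For $k=\CC$, the \emph{Hodge realization} sends $[\pi\colon Z\to S]$ to $\sum(-1)^i[\mathcal H^i\pi_!\mathbb Q_Z^H]$ in the Grothendieck group of mixed Hodge modules on $S$ with $\hat\mu$-action (see \cite{Sa} and \cite[Section 3]{GLM1}). This group is free abelian. The realization commutes with restriction, determines the Euler characteristic of each fiber, and sends $z'$ to the invariant part of the realization of $z$.

\subsection{Arc spaces and motivic zeta functions}
Let $W$ be smooth of pure dimension $d$. The group $\Gm$ acts on the jet schemes $\mathscr L_N(W)$ by $\varphi(t)\mapsto\varphi(ct)$. If a set of arcs $A$ is the preimage of a locally closed set $A_N\subset\mathscr L_N(W)$, we put
$$\vol A=[A_N\to W]\,\Lbb^{-Nd}.$$
For a regular function $h$, we write $h(\varphi)=\sum_j h^{[j]}(\varphi)t^j$, and $h\equiv t^n$ means $h(\varphi)=t^n\bmod t^{n+1}$. A set on which a coefficient of $t^n$ is required to be $1$ carries the action of $\mu_n$. On a $\Gm$-stable set the action is irrelevant, by Lemma \ref{trivial}.

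For regular functions $h_1,\dots,h_q$ on $W$, the \emph{motivic multiple zeta function} is
$$\zeta_{h_1,\dots,h_q}(T_1,\dots,T_q)=\sum_{1\leq n_1<\dots<n_q}\vol{h_1\equiv t^{n_1},\ \ord h_i>n_i\ (i\geq2)}\,T_1^{n_1}\cdots T_q^{n_q}.$$
For $q=1$ this is the zeta function of Denef and Loeser. For functions in separate variables it agrees with \cite[Definition 2.2]{LN}, again by Lemma \ref{trivial}.

\begin{lemma}\label{triangular}
Let $A$ be as above and stable under all reparametrizations of arcs, and let $h$ vanish at the origins of the arcs of $A$. Then
$$\vol{A,\ h^{[n]}=1}=\vol{A,\ h\equiv t^n}+(1-\Lbb^{-1})\sum_{1\leq l<n}\vol{A,\ h\equiv t^l}'.$$
\end{lemma}

\begin{proof}
Decompose according to $l=\ord h$. For $l<n$, the substitution $t\mapsto t+ct^{n-l+1}$ preserves $h^{[l]}$ and adds $lc\,h^{[l]}$ to $h^{[n]}$. It thus gives an isomorphism
$$\{A,\ \ord h=l,\ h^{[n]}=1\}\times\Aff^1\cong\{A,\ \ord h=l\},$$
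which is $\mu_n$-equivariant if $c$ has weight $n-l$. The target is $\Gm$-stable and is isomorphic to $\{A,\ h\equiv t^l\}\times^{\mu_l}\Gm$. Its class is $(\Lbb-1)\vol{A,\ h\equiv t^l}'$.
\end{proof}

In particular, over $h^{-1}(0)$, the classes $\vol{h^{[n]}=1}$ and the series $\zeta_h$ determine each other, both in the Grothendieck ring and in the Hodge realization.

\section{The $\boxast$-product and restriction of zeta functions}
\subsection{The $\boxast$-product for functions on the same variety}\label{sec:product}
Let $f$ and $g$ be regular functions on $W$. In this paragraph all classes are restricted to $V=\{f+g=0\}$. Put
\begin{align*}
p_{n,m}&=\vol{f\equiv t^n}-\sum_{1\leq l\leq m}\vol{f\equiv t^n,\ \ord g=l},\\
q_{n,m}&=\vol{g\equiv t^m}-\sum_{1\leq l\leq n}\vol{\ord f=l,\ g\equiv t^m},\\
r_l^i&=\vol{\ord f=\ord g=l,\ f^{[l]}+g^{[l]}=i}\qquad(i=0,1).
\end{align*}

\begin{definition}\label{product}
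We define $\zeta_f(T)\boxast_W\zeta_g(U)=\sum_{n,m\geq1}c_{n,m}T^nU^m\in\Mm_V[[T,U]]$ by
$$c_{n,m}=\begin{cases}
p_{n,m}&\text{if }n<m,\\
q_{n,m}&\text{if }n>m,\\
r_n^1+\sum_{0\leq l<n}\Lbb^{l-n}r_l^0+p_{n,n}+q_{n,n}&\text{if }n=m.
\end{cases}$$
\end{definition}

This series is computed from the joint orders and leading coefficients of $f$ and $g$, as is the zeta function of a pair in \cite{Gu}. In general it is not determined by $\zeta_f$ and $\zeta_g$ alone.

Suppose that $W=X\times Y$, that the variables are separate, and that $\zeta_f=\sum a_nT^n$ and $\zeta_g=\sum b_mU^m$. Recall that $a_n\ast_ib_n$ is defined by multiplying the two contact loci by the Fermat curve $\{v^n+w^n=i\}\subset\Gm^2$ and dividing by $\mu_n^2$. The map $(v,w,\varphi,\psi)\mapsto(\varphi(vt),\psi(wt))$ shows that $a_n\ast_ib_n=r_n^i$. Over $X_0\times Y_0$ we also have $r_0^0=0$ and $p_{n,m}=a_n\times\vol{\ord g>m}$. Once the $1-\Lbb^j$ are inverted, the last class is the sum $(\Lbb-1)\sum_{l>m}a_n\times b_l'$ used in \cite{LN}, and similarly for $q_{n,m}$. Since $\ast=\ast_0-\ast_1$, we recover \cite[Definition 3.1]{LN}.

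\subsection{Non-characteristic restriction}
In the rest of this section $k=\CC$. Let $F$ be a regular function on a smooth variety $P$, and let $\Lambda_F\subset T^*P$ be the closure of $\{(x,c\,dF_x)\mid x\in P,\ c\in\CC\}$. A smooth closed subvariety $W\subset P$ is \emph{non-characteristic} for $F$ at $x\in W$ if no nonzero covector of $\Lambda_F$ at $x$ is conormal to $W$. This condition is Zariski open in $x$. In analytic coordinates $(z,u)\in\CC^d\times\CC^m$ centered at $x$, with $W=\{u=0\}$, it means that near $x$
\begin{equation}\label{nonchar}
|\partial_uF|\leq C\,|\partial_zF|.
\end{equation}

\begin{theorem}\label{restriction}
Let $h=F|_W$, and let $S$ be the set of points of $h^{-1}(0)$ at which $W$ is non-characteristic for $F$.
\begin{itemize}
\item[(a)] The restrictions of $\zeta_F$ and $\zeta_h$ to $S$ have the same Hodge realization.
\item[(b)] Let $W$ be a hypersurface, and assume that $h$ does not vanish identically on any component of $W$. If the coefficients of $\zeta_F$ and $\zeta_h$ have the same Euler characteristics at every point of $h^{-1}(0)$, then $S=h^{-1}(0)$.
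\end{itemize}
\end{theorem}

Part (a) rests on a topological statement. Choose $\kappa>0$ such that $F$ is holomorphic and satisfies \eqref{nonchar} near $\Pi=\{|z|\leq12\kappa,\ |u|\leq12\kappa\}$. Fix $n\geq1$ and an open set $O\subset\{|z|<6\kappa\}$. The $n$-jets of $P$ with origin in $O\times\{0\}$ form the space $J$ of pairs
$$\varphi=\sum_{j=0}^n\varphi_jt^j,\qquad s=\sum_{j=1}^ns_jt^j\qquad(\varphi_j\in\CC^d,\ s_j\in\CC^m,\ \varphi_0\in O).$$
Let $M=\{\re F^{[n]}>0\}\subset J$ and $M_0=M\cap\{s=0\}$.

\begin{proposition}\label{homology}
The inclusion $M_0\subset M$ induces an isomorphism on integral homology.
\end{proposition}

\begin{proof}
We multiply a compact subset of $M$ by a ball of polar parts, deform the product into $\{s=0\}$, and then intersect with the space of loops without poles.

\smallskip\noindent\emph{Step 1: loops.}
For $N\geq n$, let $E$ be the space of Laurent polynomials $\gamma=\sum_{|j|\leq N}\gamma_jt^j$ with $\gamma_j\in\CC^d$. Write $\gamma=\gamma^-+\gamma_0+\gamma^+$ according to the sign of $j$, and let $E^-$ be the space of the $\gamma^-$. We use the $L^2$-norm $\|\gamma\|^2=\sum|\gamma_j|^2$ on the unit circle and the associated real inner product $(\cdot,\cdot)$. Let $D=t\,d/dt$. By Cauchy-Schwarz, $\sum_{j\neq0}|\gamma_j|\leq2\|D\gamma\|$. Hence every element of
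$$\mathcal B=\{(\gamma,s)\mid\gamma_0\in O,\ \|D\gamma\|<3\kappa,\ \|Ds\|<3\kappa\}$$
maps the unit circle into $\Pi$, and we may define
$$H(\gamma,s)=\frac1{2\pi i}\oint_{|t|=1}F(\gamma(t),s(t))\,\frac{dt}{t^{n+1}}.$$
If $\gamma^-=0$, this is the value of $F^{[n]}$ on the $n$-jet of $(\gamma,s)$. Integration by parts gives
\begin{equation}\label{euler}
dH(D\gamma,Ds)=nH.
\end{equation}
Put $\mathbb D=\{\eta\in E^-\mid\|D\eta\|\leq\kappa\}$. The constants $\delta,C_1,C_2,C_3$ below do not depend on $N$.

\smallskip\noindent\emph{Step 2: initial position.}
Let $K\subset M$ be compact. The rescalings $t\mapsto\rho t$, $0<\rho\leq1$, form an isotopy of $(M,M_0)$. We claim that, after a rescaling of $K$ independent of $N$, there is $\delta>0$ such that all $(\varphi,s)\in K$ and $\eta\in\mathbb D$ satisfy
\begin{equation}\label{initial}
\|D\varphi\|,\|Ds\|\leq\kappa,\qquad C\|s\|<\operatorname{dist}(\varphi_0,\CC^d\setminus O),\qquad\re H(\varphi+\eta,s)\geq\delta.
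\end{equation}
All conditions but the last hold for small $\rho$ and persist under further rescaling, so we assume them. Moving the contour across the annulus $1\leq|t|\leq1/\rho$, we get
$$H\big(\varphi(\rho t)+\eta(t),s(\rho t)\big)=\rho^nH\big(\varphi(t)+\eta(t/\rho),s(t)\big).$$
On the unit circle $|\eta(t/\rho)|\leq2\kappa\rho$. The right hand side is therefore $\rho^n(H(\varphi,s)+O(\rho))$, uniformly in $N$. As $\re H$ has a positive minimum on $K$, the claim follows.

\smallskip\noindent\emph{Step 3: the flow.}
For $(\gamma,s)\in\mathcal B$, let $G$ be the complex conjugate of $t^{-n}\partial_zF(\gamma,s)$ on the unit circle, and let $G_N$ be its orthogonal projection to $E$. The derivative of $G$ along the circle has $L^2$-norm at most a constant $C_1$, so $\|G-G_N\|\leq C_1/N$. Put
$$w=\frac{C\|s\|}{\|G_N\|+1/N}\,G_N.$$
Then $\re dH(w,0)=(G_N,w)\geq C\|s\|(\|G_N\|-1/N)$, while \eqref{nonchar} gives $|dH(0,s)|\leq C\|G\|\|s\|$. With $C_2=C(C_1+1)$ we obtain
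\begin{equation}\label{loss}
\|w\|\leq C\|s\|,\qquad\re dH(w,-s)\geq-C_2\|s\|/N.
\end{equation}
Choose Lipschitz functions $\theta,\sigma\colon[0,\infty)\to[0,1]$ with $\theta=0$ on $[0,\kappa/4]$, $\theta=1$ on $[\kappa/2,\infty)$, $\sigma=1$ on $[0,\kappa]$ and $\sigma=0$ on $[2\kappa,\infty)$. Put $\lambda=2CN\kappa^{-1}\|s\|\,\theta(\|D\gamma\|)$, and consider the locally Lipschitz system on $\mathcal B$
$$\dot\gamma=\sigma(\|D\gamma^-\|)\,(w-\lambda D\gamma),\qquad\dot s=-s-\lambda Ds.$$
It is stationary on $\{s=0\}$. We denote its time by $\tau$ and follow a solution starting at a point $(\varphi+\eta,s)$ as in \eqref{initial}.

Each $|s_j|$ decays at least like $e^{-\tau}$, so $\int\|s\|\,d\tau$ is at most the initial value of $\|s\|$. By \eqref{initial} and \eqref{loss}, $\gamma_0$ stays in a compact subset of $O$. Next, $\|D^2\gamma^\pm\|\leq N\|D\gamma^\pm\|$ and $|j|^3\geq j^2$ give
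$$\pm\frac12\frac d{d\tau}\|D\gamma^\pm\|^2\leq\sigma\,\|D\gamma^\pm\|\big(CN\|s\|-\lambda\|D\gamma^\pm\|\big).$$
The right hand side is nonpositive when $\|D\gamma^\pm\|\geq\kappa/2$. Thus $\|D\gamma^+\|\leq\kappa$ at all times, and
\begin{equation}\label{exit}
\text{once $\|D\gamma^-\|\geq\kappa$, this inequality persists.}
\end{equation}
The cutoff $\sigma$ ensures that $\|D\gamma^-\|\leq2\kappa$. So the solutions stay in a compact subset of $\mathcal B$. For fixed $N$ their speed is $O(e^{-\tau})$. They therefore converge uniformly and define a homotopy for $\tau\in[0,\infty]$, which ends in $\{s=0\}$.

\smallskip\noindent\emph{Step 4: positivity.}
We claim that, for $N$ large, $\re H>0$ at every time $\tau_1\in[0,\infty]$ at which $\gamma^-=0$. By \eqref{exit}, $\sigma=1$ up to time $\tau_1$. The indefinite form $Q=\sum j|\gamma_j|^2$ satisfies $|Q|\leq9\kappa^2$ and, up to that time,
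$$\tfrac12\dot Q=(D\gamma,w)-\lambda\|D\gamma\|^2\leq3\kappa C\|s\|-\lambda\kappa^2/16.$$
Hence $L(\tau)=\int_0^\tau\lambda$ is bounded by $C_3=48(3+C)$, although $\lambda$ itself may be of order $N$. By \eqref{euler} and \eqref{loss},
$$\frac d{d\tau}\big(e^{nL}\re H\big)=e^{nL}\re dH(w,-s)\geq-e^{nC_3}C_2\|s\|/N.$$
Fix $N\geq n$ with $e^{nC_3}C_2\kappa/N\leq\delta/2$. Then $\re H\geq e^{-nC_3}\delta/2$ up to time $\tau_1$, as claimed.

\smallskip\noindent\emph{Step 5: homology.}
Let $Y'=J\times(E^-\setminus0)$ and $Y=(M\times E^-)\cup Y'$, and let $Y_0'$ and $Y_0$ be their intersections with $\{s=0\}$. With $e=\dim_{\mathbb R}E^-$, excision and the K\"unneth formula give compatible isomorphisms
$$\mathrm H_{*+e}(Y,Y')\cong\mathrm H_*(M),\qquad\mathrm H_{*+e}(Y_0,Y_0')\cong\mathrm H_*(M_0).$$
Send $(\gamma,s)$ to the pair formed by the $n$-jet of $(\gamma_0+\gamma^+,s)$ and by $\gamma^-$. By \eqref{exit} and Step 4, the flow becomes a homotopy of maps of pairs $K\times(\mathbb D,\partial\mathbb D)\to(Y,Y')$. It starts at the inclusion, ends at a map to $(Y_0,Y_0')$, and is stationary over $K\cap M_0$.

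The final map induces a homomorphism $\beta\colon\mathrm H_*(K)\to\mathrm H_*(M_0)$. Its compositions with $\mathrm H_*(M_0)\to\mathrm H_*(M)$ and with $\mathrm H_*(K\cap M_0)\to\mathrm H_*(K)$ are both induced by inclusions. Every singular chain has compact support, so the first fact proves that $\mathrm H_*(M_0)\to\mathrm H_*(M)$ is surjective, and the second that it is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
(a) Let $m$ be the codimension of $W$. Consider
$$Z=\{\varphi\in\mathscr L_n(P)\mid\varphi(0)\in W,\ F^{[n]}=1\},\qquad Z_0=\{\varphi\in\mathscr L_n(W)\mid h^{[n]}=1\},$$
with projections $\pi$ and $\pi_0$ to $W$. By Euler's identity both are smooth, and $Z_0$ has codimension $nm$ in $Z$. The map $(\varphi,c)\mapsto\varphi(c^{1/n}t)$ identifies the product of $(Z,Z_0)|_O$ and the half-plane $\re c>0$ with $(M,M_0)$. By Proposition \ref{homology}, the restriction morphism $\pi_*\mathbb Q_Z^H\to\pi_{0*}\mathbb Q_{Z_0}^H$ is an isomorphism on the stalks of the underlying complexes near $S$. Hence it is an isomorphism there. Duality gives a $\mu_n$-equivariant isomorphism
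$$\pi_{0!}\mathbb Q_{Z_0}^H(-nm)[-2nm]\cong\pi_!\mathbb Q_Z^H$$
near $S$. So $\vol{F^{[n]}=1}$ and $\vol{h^{[n]}=1}$ have the same realization over $S$ for all $n$, and we conclude by Lemma \ref{triangular}.

(b) Working locally, assume that $P$ is irreducible of dimension $p$, that $W$ is defined by a smooth function $u$, and that $dF\neq0$ off $F^{-1}(0)$. Let $\Gamma=\{x\mid du_x\in\Lambda_F\}$. Then $B=\Gamma\cap h^{-1}(0)$ is the complement of $S$. Suppose that $B\neq\emptyset$.

By \cite{Hi}, there is an algebraic Whitney stratification of $F^{-1}(0)$, with $h^{-1}(0)$ and $B$ unions of strata, which satisfies Thom's conditions $a_F$ and $a_h$. This means that the covectors of $\Lambda_F$, and of $\Lambda_h$, at a point of a stratum vanish on its tangent space.

We first reduce to the case where $B$ is a point. Take $y$ in a stratum which is open in $B$, of dimension $b$, and a smooth subvariety $P'\ni y$ of codimension $b$ transversal to this stratum. After shrinking, $P'$ is transversal to $W$ and to all strata, and $P'\cap B=\{y\}$. Along the zero loci, $P'$ is non-characteristic for $F$, and $W'=W\cap P'$ is non-characteristic for $h$. By (a), the hypotheses of (b) hold for $F'=F|_{P'}$ and $W'$.

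Over $P'\cap F^{-1}(0)$, the set $\Lambda_{F'}$ is the image of $\Lambda_F$ under restriction of covectors. One inclusion holds because $|dF|$ is locally bounded on $P'$ by a multiple of $|dF'|$. For the other, every component of $\Lambda_F|_{P'}$ has dimension at least $p+1-b$. By $a_F$ and transversality, the part over $F^{-1}(0)$ has dimension at most $p-b$, so it lies in the closure of the rest.

Thus $W'$ is characteristic at $x\in P'\cap h^{-1}(0)$ if and only if $du_x+\nu\in\Lambda_F$ for some $\nu$ conormal to $P'$. Such a $\nu$ vanishes on the stratum through $x$, so $\nu=0$ by transversality. The characteristic set is therefore $\{y\}$, and we may assume that $B=\{y\}$.

The rest is the attaching argument of \cite{Le}, in the setting of \cite{Ma}. Since $\dim\Lambda_F=p+1$, we have $\dim_y\Gamma\geq1$. The points of $\Gamma\cap F^{-1}(0)$ are critical for $u$ on their strata, so $u$ takes finitely many values on them. Hence $y$ is isolated in $\Gamma\cap F^{-1}(0)$, and near $y$ the set $\Gamma$ is a curve on whose branches $F$ is not constant.

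Take coordinates $(z,u)$ at $y$ and numbers $0<|c|\ll\eta\ll\varepsilon\ll1$, and put
$$N_c=\{F=c,\ |z|\leq\varepsilon,\ |u|\leq\eta\}.$$
The faces and the corner of this neighborhood are transversal to the strata. So $N_c$ has the cohomology of the Milnor fiber of $F$ at $y$, while $N_c\cap W$ is the Milnor fiber of $h$.

On $\{|z|=\varepsilon\}$, the map $(F,u)$ is a submersion wherever $F\neq0$ and $|F|,|u|$ are small enough. Otherwise a limit of normalized linear relations gives
$$\xi+\alpha\,du+\alpha'\,\partial|z|^2=0,\qquad\xi\in\Lambda_F,\quad(\xi,\alpha,\alpha')\neq0,$$
at a point $x\in h^{-1}(0)$ with $|z|=\varepsilon$. Both $\xi$ and $du$ vanish on the stratum through $x$, which is transversal to the sphere. So $\alpha'=0$ and $\alpha\neq0$, and $x\in B$, which is false.

Consequently $u$ fibers $N_c$ over the disc, apart from its critical points. These form the finite nonempty set $\Gamma\cap N_c$, which lies in the interior and off $W$. Hence
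$$\chi(N_c)-\chi(N_c\cap W)=(-1)^{p-1}\sum_{x\in\Gamma\cap N_c}\mu(u|_{N_c},x)\neq0.$$
By \cite[Theorem 1.1]{DL3}, the Euler characteristic at $y$ of the $n$th coefficient of a motivic zeta function is the Lefschetz number of the $n$th power of the monodromy. For $n$ sufficiently divisible, this is the Euler characteristic of the Milnor fiber. We have reached a contradiction.
\end{proof}

\section{The Euler reflexion formula for arbitrary functions}
\subsection{Main theorem}
We denote by $\Jac(h)$ the ideal generated locally by the partial derivatives of $h$.

\begin{theorem}\label{main}
Let $f$ and $g$ be regular functions on a smooth $k$-variety $W$ of pure dimension, such that $f+g$ does not vanish identically on any component. Let $V=\{f+g=0\}$ and $W_0=\{f=g=0\}$.
\begin{itemize}
\item[(i)] Let $F=f+ug$ on $W\times\Aff^1$. Then, in $\Mm_V[[T,U]]$,
$$\zeta_f(T)\boxast_W\zeta_g(U)=\zeta_{f,g}(T,U)+\zeta_{g,f}(U,T)+\zeta_F(TU)|_{V\times\{1\}}.$$
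\item[(ii)] If $k=\CC$, the formula \eqref{E} holds over $V$ in the Hodge realization if and only if every point of $V$ satisfies \eqref{T}.
\item[(iii)] Let $\mathcal C\subset W\times\Aff^1$ be the zero scheme of $df+u\,dg$. If $dg=0$ in $\Omega^1_{\mathcal C/k}$ near $W_0\times\{1\}$, then \eqref{E} holds in $\Mm_{W_0}[[T,U]]$. This is the case if $\Jac(f+g)=\Jac(f)+\Jac(g)$ near $W_0$.
\item[(iv)] For all but finitely many $c\in k$, the formula \eqref{E} for the pair $(f,cg)$ holds in $\Mm_{\{f+cg=0\}}[[T,U]]$.
\end{itemize}
\end{theorem}

Functions in separate variables satisfy the Jacobian condition. By Section \ref{sec:product}, part (iii) therefore contains \cite[Theorem 4.1]{LN}. It also applies when there is a vector field $\xi$ with $\xi f=0$ and $\xi g=g$, since $ug$ then lies in the ideal of $\mathcal C$.

\begin{proof}
Put $h=f+g$ and $s=u-1$, so that $F=h+sg$.

(i) Over $V$ we have $p_{n,m}=\vol{f\equiv t^n,\ \ord g>m}$, and similarly for $q_{n,m}$. This settles the coefficients with $n\neq m$. It remains to compute the class of the $n$-jets $(\varphi,s)$ with $\varphi(0)\in V$, $s(0)=0$ and
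$$h(\varphi)+s\,g(\varphi)=t^n\bmod t^{n+1}.$$

If $\ord g(\varphi)\geq n$, the condition is $h\equiv t^n$ and $s$ is free. The cases $g^{[n]}=0$, $f^{[n]}=0$ and $f^{[n]}g^{[n]}\neq0$ contribute $p_{n,n}$, $q_{n,n}$ and $r_n^1$.

If $\ord g(\varphi)=l<n$, a solution $s$ exists exactly when $\ord h(\varphi)>l$, that is, when $\ord f=l$ and $f^{[l]}+g^{[l]}=0$. The first $n-l$ coefficients of $s$ are then those of $(t^n-h(\varphi))/g(\varphi)$. The other $l$ are free, and $\mu_n$ acts linearly on them. By Lemma \ref{trivial} the contribution is $\Lbb^{l-n}r_l^0$. The total is $c_{n,n}$, which proves (i).

It follows that \eqref{E} is equivalent, over any subvariety of $V$ and in any realization, to
\begin{equation}\label{R}
\zeta_F|_{V\times\{1\}}=\zeta_h.
\end{equation}

(ii) Since $\partial_uF=g$, the condition \eqref{T} says that $W\times\{1\}$ is non-characteristic for $F$ at $(x,1)$. Apply Theorem \ref{restriction}.

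(iii) We use the path method of Moser and Mather on the jet space. We may assume that $W$ is affine with \'etale coordinates $x_1,\dots,x_d$. The $n$-jets $(\varphi,s)$ with origin in $W_0\times\{s=0\}$ have coordinate ring
$$R=\mathscr O(W_0)[x_{ij},s_j\mid1\leq i\leq d,\ 1\leq j\leq n],$$
where $x_{ij}$ and $s_j$ have weight $j$. Let $\tau$ have weight zero, and put
$$H_\tau=(h+\tau sg)^{[n]}=h^{[n]}+\tau\sum_{j=1}^{n-1}s_j\,g^{[n-j]}\in R[\tau].$$
Let $I$ be the ideal generated by the elements $\partial H_\tau/\partial x_{ij}=(\partial_ih+\tau s\,\partial_ig)^{[n-j]}$, and let $A=R[\tau]/I$. The jet $(\varphi,\tau s)$ defines a morphism $\Spec A[t]/(t^n)\to\mathcal C$, with image in $W_0\times\{s=0\}$ as a set. Pulling back $dg=0$, we find that $\frac d{dt}g(\varphi)=0$ in $A[t]/(t^{n-1})$. Thus $g^{[j]}\in I$ for $1\leq j<n$, and
$$\frac{\partial H_\tau}{\partial\tau}=-\sum_{i,j}\xi_{ij}\frac{\partial H_\tau}{\partial x_{ij}},$$
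where $\xi_{ij}$ has weight $j$ and lies in the ideal $\mathfrak s=(s_1,\dots,s_n)$.

The derivation $\vartheta=\partial_\tau+\sum\xi_{ij}\partial_{x_{ij}}$ kills $H_\tau$ and preserves weights. In each weight the $\mathfrak s$-adic filtration is finite, and $\vartheta$ acts as $\partial_\tau$ on its graded pieces. So $\vartheta$ is locally nilpotent. The automorphism $\exp\vartheta$ is $\Gm$-equivariant over $W_0$, preserves $H_\tau$ and translates $\tau$ by $1$. It identifies $\{H_0=1\}$ with $\{H_1=1\}$. Hence $\vol{h^{[n]}=1}=\vol{F^{[n]}=1}$ over $W_0$, and Lemma \ref{triangular} gives \eqref{R} over $W_0$.

Finally, suppose that $\Jac(g)\subset\Jac(h)$. The ideal $I_{\mathcal C}$ of $\mathcal C$ then satisfies $I_{\mathcal C}\subset\Jac(h)\subset I_{\mathcal C}+s\Jac(h)$. By Nakayama's lemma, $I_{\mathcal C}=\Jac(h)\supset\Jac(g)$ near $s=0$, so $dg=0$ on $\mathcal C$ there.

(iv) Take a log resolution of $F^{-1}(0)\subset W\times\Aff^1$, with components $E_i$ and numerical data $(N_i,\nu_i)$. By \cite{DL3},
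$$\zeta_F(T)=\sum_{I\neq\emptyset}(\Lbb-1)^{|I|-1}[\widetilde E_I^\circ]\prod_{i\in I}\frac{\Lbb^{-\nu_i}T^{N_i}}{1-\Lbb^{-\nu_i}T^{N_i}},$$
where $\widetilde E_I^\circ$ is the usual cyclic cover of the stratum $E_I^\circ$. For all but finitely many $c$, the fiber $\{u=c\}$ of the resolution is smooth and transversal to all strata. It is then a log resolution of $f+cg$. It has the same numerical data, by adjunction, and its covers are the restrictions of the $\widetilde E_I^\circ$. So $\zeta_F|_{u=c}=\zeta_{f+cg}$, which for $c\neq0$ is \eqref{R} for the pair $(f,cg)$.
\end{proof}

\subsection{Isolated singularities}
\begin{corollary}\label{mu}
Let $k=\CC$, let $f$ and $g$ vanish to order at least two at $x$, and let $x$ be an isolated critical point of $f+g$. The restriction of \eqref{E} to $x$ holds in the Hodge realization if and only if the Milnor number $\mu(f+ug,x)$ is constant for $u$ near $1$.
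\end{corollary}

\begin{proof}
Shrink $W$ so that $x$ is the only critical point of $f+g$. Then \eqref{T} holds on $V\setminus\{x\}$. Theorem \ref{main}(ii), applied to $W\setminus\{x\}$ and to $W$, shows that the formula at $x$ is equivalent to \eqref{T} at $x$. This condition says that $\partial_uF$ is integral over the ideal generated by the other partial derivatives of $F$. By the criterion of L\^e-Saito and Teissier (see \cite{LS} and \cite[Theorem 1.1]{Gr}), it is equivalent to the constancy of the Milnor number.
\end{proof}

For instance, the formula holds at the origin for $f=x^3+y^3+z^3$ and $g=xyz$. It fails for $f=x^2$ and $g=x^3+y^3-x^2$, where $\mu$ drops from $4$ to $2$.

\section{Generalization to several functions}
\subsection{Failure of associativity}
In \cite[Section 5]{LN} the $\boxast$-product is extended to series in several variables. A series in one monomial, such as $T_2T_3$, is treated there as a univariate series. Theorem 5.12 of \cite{LN} asserts in particular that, for functions in separate variables, $\zeta_{f,g}(T_1,T_2)\boxast\zeta_h(T_3)$ equals
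\begin{equation}\label{five}
\zeta_{f,g,h}+\zeta_{f,h,g}+\zeta_{h,f,g}+\zeta_{f+h,g}+\zeta_{f,g+h}
\end{equation}
over the common zero locus. Here $f,g,h$ carry the variables $T_1,T_2,T_3$, and a sum of functions carries the product of their variables.

\begin{proposition}\label{nonassoc}
Let $k=\CC$. The $\boxast$-product is not associative on integrable series. Moreover, the series \eqref{five} is not determined by $\zeta_{f,g}$ and $\zeta_h$.
\end{proposition}

\begin{proof}
Work over a point and put $\epsilon=[\mu_2]-1$, so that $\epsilon'=0$. We have $[\mu_2]\ast_0[\mu_2]=2(\Lbb-1)$ and $[\mu_2]\ast_01=1\ast_01=\Lbb-1$. Hence $\epsilon\ast_0\epsilon=\Lbb-1$.

Let $a=\epsilon T_1^2$, $b=\epsilon T_2^4$ and $c=\epsilon T_3^4$. By \cite[Definition 3.1]{LN}, $a\boxast b=0$, so $(a\boxast b)\boxast c=0$. By the same definition, $b\boxast c=\sum d_l(T_2T_3)^l$ with $d_l=(\Lbb-1)\Lbb^{4-l}$ for $l>4$. The coefficient of $T_1^2(T_2T_3)^4$ in $a\boxast(b\boxast c)$ is
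$$(\Lbb-1)\,\epsilon\sum_{l>4}d_l'=(\Lbb-1)\,\epsilon.$$
This class is nonzero, even with the $1-\Lbb^n$ inverted, as the Hodge-Deligne polynomial of its $(-1)$-eigenspace shows.

For the second claim take $f=x$ and $h=z^2$. Let $g$ be $y^2$ or $wy^2$, with $(w,y)\in\Gm\times\Aff^1$. The series $\zeta_{f,g}$ involves $g$ only through its order, so it is the same in both cases. The coefficient of $T_1T_2^2T_3^2$ in \eqref{five} comes from the last term and equals $\Lbb^{-3}[\{g+z^2=0\}\to\Gm]$. The total space has class $(\Lbb-1)(2\Lbb-1)$ in the first case and $(\Lbb-1)\Lbb$ in the second.
\end{proof}

\subsection{Motivic reflexion formulas}
Instead of iterating the binary product, we define the $r$-fold product directly. Let $f_1,\dots,f_r$ be regular functions on a smooth variety $W$. All classes are now restricted to their common zero locus $W_0$.

A vector $\mathbf n\in\mathbb N_{>0}^r$ with distinct entries $m_1<\dots<m_q$ determines an ordered partition of $\{1,\dots,r\}$ into the blocks $B_b=\{i\mid n_i=m_b\}$. For $\mathbf l=(l_1,\dots,l_q)$ with $1\leq l_b\leq m_b$, let $A_{\mathbf n,\mathbf l}$ be the set of arcs such that, for every $b$:
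\begin{itemize}
\item if $l_b<m_b$, then $\min_{i\in B_b}\ord f_i=l_b$ and $\sum_{i\in B_b}f_i^{[l_b]}=0$;
\item if $l_b=m_b$, then $\min_{i\in B_b}\ord f_i\geq l_b$, and $\sum_{i\in B_b}f_i^{[l_b]}$ is $1$ for $b=1$ and $0$ for $b>1$.
\end{itemize}

\begin{definition}
We put
$$\zeta_{f_1}(T_1)\boxast_W\cdots\boxast_W\zeta_{f_r}(T_r)=\sum_{\mathbf n}\sum_{\mathbf l}\Lbb^{\sum_b(l_b-m_b)}\vol{A_{\mathbf n,\mathbf l}}\,T_1^{n_1}\cdots T_r^{n_r}.$$
\end{definition}

Again only orders and leading coefficients occur. For $r=2$ this is Definition \ref{product}, restricted to $W_0$. We write $f_B=\sum_{i\in B}f_i$ and $T_B=\prod_{i\in B}T_i$.

\begin{theorem}\label{general}
Consider the identity
$$\zeta_{f_1}(T_1)\boxast_W\cdots\boxast_W\zeta_{f_r}(T_r)=\sum\zeta_{f_{B_1},\dots,f_{B_q}}(T_{B_1},\dots,T_{B_q}),$$
where the sum runs over all ordered partitions $(B_1,\dots,B_q)$ of $\{1,\dots,r\}$.
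\begin{itemize}
\item[(i)] It holds in $\Mm_{W_0}[[T_1,\dots,T_r]]$ if each $f_B$ is replaced by $F_B=\sum_{i\in B}u_if_i$ on $W\times\Aff^r$, and the classes are restricted to $W_0\times\{(1,\dots,1)\}$.
\item[(ii)] It holds in this ring as it stands if the $f_i$ are functions in separate variables.
\item[(iii)] If $k=\CC$, it holds as it stands in the Hodge realization provided that, near each point of $W_0$, there is a constant $C$ with
$$\sum_i|y_if_i|\leq C\,\Big|\sum_iy_i\,df_i\Big|\quad\text{for all }y\in\CC^r.$$
\end{itemize}
\end{theorem}

The inequality in (iii) is closely related to the notion of a morphism without slopes \cite{Mai}.

\begin{proof}
(i) Fix $\mathbf n$ and put $s_i=u_i-1$. We count the arcs $(\varphi,s)$ with $F_{B_1}\equiv t^{m_1}$ and $\ord F_{B_b}>m_b$ for $b\geq2$. For fixed $\varphi$, the conditions for different blocks involve different $s_i$. Let $l=\min_{i\in B_b}\ord f_i(\varphi)$.

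If $l\geq m_b$, the $b$th condition does not involve $s$, and it is the condition imposed above for $l_b=m_b$. If $l<m_b$, it can be satisfied exactly when $\sum_{i\in B_b}f_i^{[l]}=0$. It then determines the first $m_b-l$ coefficients of $s_i$, where $i\in B_b$ is the least index with $\ord f_i=l$, and leaves all other coefficients free. This gives the factor $\Lbb^{l-m_b}$.

(ii) Fix $N\geq\max n_i$, and consider the $N$-jets $(\varphi_i,u_i)$ of the $i$th factor with $u_i(0)=1$. On the stratum $\ord f_i(\varphi_i)=l$, $1\leq l\leq N$, there is a unique polynomial $\tau=t+c_2t^2+\dots+c_{N-l+1}t^{N-l+1}$ such that
$$f_i(\varphi_i\circ\tau)=u_if_i(\varphi_i)\bmod t^{N+1}.$$
Its coefficients are found successively by dividing by $lf_i^{[l]}$. They are regular functions of $u_i$ and $u_if_i(\varphi_i)$, so $\tau$ can be recovered from $(\varphi_i\circ\tau,u_i)$. Hence $(\varphi_i,u_i)\mapsto(\varphi_i\circ\tau,u_i)$ is a $\Gm$-equivariant automorphism of the stratum. On the stratum $\ord f_i>N$ we take the identity. The product of these maps pulls every $f_B$ back to $F_B$, so (ii) follows from (i).

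(iii) Call a class attached to the $F_B$ \emph{rigid} if it has the same Hodge realization as the corresponding class attached to the $f_B$. Fix an ordered partition and $m_2,\dots,m_q$, and let $A=\{\ord F_{B_b}>m_b\ (b\geq2)\}$. By (i) it suffices to prove that $\vol{A,\ F_{B_1}\equiv t^{m_1}}$ is rigid. We use induction on $m_1$.

Choose positive integers $n$ and $e_b$ with $n=e_1m_1=e_b(m_b+1)$ for $b\geq2$. For $\epsilon\in\{0,1\}$ put
$$\Phi_\epsilon=\epsilon F_{B_1}^{e_1}+\sum_{b\geq2}v_bF_{B_b}^{e_b},$$
where the $v_b$ are new variables, and restrict all classes to origins with $v=0$. By the chain rule, the differential of $\Phi_\epsilon$ along $W$ has the form $\sum y_i\,df_i$, with $u_i\,\partial\Phi_\epsilon/\partial u_i=y_if_i$. So $\{u=(1,\dots,1)\}$ is non-characteristic for $\Phi_\epsilon$ over $W_0$. By Theorem \ref{restriction}(a) and Lemma \ref{triangular}, the class $\vol{\Phi_\epsilon^{[n]}=1}$ is rigid.

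Off $A$, the function $\Phi_\epsilon^{[n]}$ is affine and not constant in the coefficients of the $v_b$. On $A$ it equals $\epsilon(F_{B_1}^{e_1})^{[n]}$. Thus
$$\vol{\Phi_\epsilon^{[n]}=1}=\Lbb^{-1}(1-\vol A)+\epsilon\,\vol{A,\ (F_{B_1}^{e_1})^{[n]}=1},$$
and by subtraction the last class is rigid.

The set $\{A,\ F_{B_1}^{e_1}\equiv t^l\}$ is empty unless $l=e_1m$, in which case it is $\mu_l\times^{\mu_m}\{A,\ F_{B_1}\equiv t^m\}$. Its augmentation is then $\vol{A,\ F_{B_1}\equiv t^m}'$, which is rigid for $m<m_1$ by induction. Lemma \ref{triangular} now shows that $\vol{A,\ F_{B_1}^{e_1}\equiv t^n}$ is rigid. Restricting the action from $\mu_n$ to the subgroup $\mu_{m_1}$ turns this class into $e_1\vol{A,\ F_{B_1}\equiv t^{m_1}}$. The target of the realization has no torsion, so the proof is complete.
\end{proof}

\begin{remark}
The proof of Proposition \ref{homology} is transcendental. It remains open whether the sufficiency in Theorem \ref{main}(ii), and Theorem \ref{general}(iii), hold in the Grothendieck ring itself. The necessity of \eqref{T} holds there a fortiori.
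\end{remark}

\begin{thebibliography}{99}
\bibitem{AGGL} E. Artal Bartolo, P. D. Gonz\'alez P\'erez, M. Gonz\'alez Villa and E. Le\'on-Cardenal, \emph{On a suspension formula for Denef-Loeser zeta functions}, arXiv:2502.05022.
\bibitem{BBLN} N. Budur, J. Fern\'andez de Bobadilla, Q. T. L\^e and H. D. Nguyen, \emph{Cohomology of contact loci}, J. Differential Geom. \textbf{120} (2022), 389--409.
\bibitem{CZ} C. Conley and E. Zehnder, \emph{The Birkhoff-Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. \textbf{73} (1983), 33--49.
\bibitem{DL1} J. Denef and F. Loeser, \emph{Motivic exponential integrals and a motivic Thom-Sebastiani theorem}, Duke Math. J. \textbf{99} (1999), 285--309.
\bibitem{DL2} J. Denef and F. Loeser, \emph{Geometry on arc spaces of algebraic varieties}, Progr. Math. \textbf{201}, Birkh\"auser, 2001, 327--348.
\bibitem{DL3} J. Denef and F. Loeser, \emph{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology \textbf{41} (2002), 1031--1040.
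\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.
\bibitem{Gr} G.-M. Greuel, \emph{Constant Milnor number implies constant multiplicity for quasihomogeneous singularities}, Manuscripta Math. \textbf{56} (1986), 159--166.
\bibitem{Gu} G. Guibert, \emph{Espaces d'arcs et invariants d'Alexander}, Comment. Math. Helv. \textbf{77} (2002), 783--820.
\bibitem{GLM1} G. Guibert, F. Loeser and M. Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.
\bibitem{GLM2} G. Guibert, F. Loeser and M. Merle, \emph{Nearby cycles and composition with a nondegenerate polynomial}, Int. Math. Res. Not. (2005), 1873--1888.
\bibitem{Hi} H. Hironaka, \emph{Stratification and flatness}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.
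\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe}, Ann. Inst. Fourier \textbf{23} (1973), 261--270.
\bibitem{LS} L\^e D\~ung Tr\'ang and K. Saito, \emph{La constance du nombre de Milnor donne des bonnes stratifications}, C. R. Acad. Sci. Paris \textbf{277} (1973), 793--795.
\bibitem{LN} Q. T. L\^e and H. D. Nguyen, \emph{Euler reflexion formulas for motivic multiple zeta functions}, J. Algebraic Geom. \textbf{27} (2018), 91--120. Statements are quoted from arXiv:1510.05463.
\bibitem{LT} Q. T. L\^e and T. T. Nguyen, \emph{Geometry of nondegenerate polynomials: motivic nearby cycles and cohomology of contact loci}, arXiv:1903.07262.
\bibitem{Lo} E. Looijenga, \emph{Motivic measures}, Ast\'erisque \textbf{276} (2002), 267--297.
\bibitem{Mai} Ph. Maisonobe, \emph{Cycles \'evanescents alg\'ebriques et topologiques par un morphisme sans pente}, J. Singul. \textbf{7} (2013), 157--189.
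\bibitem{Ma} D. B. Massey, \emph{Enriched relative polar curves and discriminants}, arXiv:math/0607210.
\bibitem{Mc} M. McLean, \emph{Floer cohomology, multiplicity and the log canonical threshold}, Geom. Topol. \textbf{23} (2019), 957--1056.
\bibitem{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.
\end{thebibliography}
\end{document}
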